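\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\foD}{\mathfrak D}
\newcommand{\fop}{\mathfrak p}
\newcommand{\s}{\mathbf s}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Positivity for $0$-mutable Laurent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corti, Filip and Petracci introduced $0$-mutable Laurent polynomials as
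mirrors to the smoothing components of Gorenstein toric affine
threefolds. We prove that their coefficients are non-negative.

This is the two-dimensional case of a theorem about Poisson tori of any
dimension: for a composition of mutations with positive parameters,
every irreducible factor of the pullback of a monomial has non-negative
coefficients, up to a unit. The main step is a new form of the positive
Laurent phenomenon. If two indices of a skew-symmetrizable seed have
the same exchange data, then in every cluster one of the two
corresponding variables divides the other, with positive quotient.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Statement of the main results}

Mutations of Laurent polynomials play a central role in mirror symmetry
for Fano varieties, see \cite{ACGK}, \cite{CKPT}. In the local version
of this picture, due to Corti, Filip and Petracci \cite{CFP}, smoothing
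components of the toric threefold defined by the cone over a lattice
polygon are predicted to correspond to the $0$-mutable polynomials with
that Newton polygon. We recall the definition.

\begin{definition}\label{zeromutable}
Let $\varphi:\ZZ^2\to\ZZ$ be a non-constant affine function, and let $n$
generate the kernel of its linear part. Let $h=z^{jn}(1+z^n)^k$, with
$j\in\ZZ$ and $k\ge0$. Given a Laurent polynomial
$f=\sum c_\ell z^\ell$, we call
\[
\sum_\ell c_\ell\, z^\ell h^{\varphi(\ell)}
\]
a \emph{mutation} of $f$, provided it is again a Laurent polynomial.
The \emph{$0$-mutable polynomials} form the smallest set which contains
the monomials $z^\ell$ and is closed under products and mutations.
\end{definition}

The coefficients are clearly integers. Their sign is less clear, because
the part of $f$ where $\varphi<0$ is divided by powers of $h$.
For example, $1-x+x^2+y$ is a mutation of $1+x^3+y$. To our knowledge it
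has been open whether a negative coefficient can arise when one starts
from a monomial. We show it cannot:

\begin{theorem}\label{thmA}
Every $0$-mutable Laurent polynomial has non-negative integer
coefficients. Moreover, it is the product of a monomial $z^\ell$ and
Laurent polynomials with non-negative integer coefficients which are
irreducible over $\CC$.
\end{theorem}

The proof works in any dimension and allows parameters. Let $L$ be a
lattice with a skew-symmetric form $\{\cdot,\cdot\}:L\times L\to\ZZ$,
possibly degenerate, and let $\CC(L)$ be the function field of the torus
$\operatorname{Spec}\CC[L]$. A \emph{positive monomial} is a function
$\eta=tz^n$ with $t\in\RR_{>0}$ and $n\in L$. We call it
\emph{primitive} if $n$ is primitive and $\{\cdot,n\}\ne0$. In this case
let $\nu_\eta:L\to\ZZ$ be the primitive linear function which is a
positive multiple of $\{\cdot,n\}$. We also write
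$\nu_\eta(t'z^\ell)=\nu_\eta(\ell)$. The \emph{mutation at $\eta$} is the
automorphism of $\CC(L)$ given by
\[
\mu_\eta(z^\ell)=z^\ell(1+\eta)^{\nu_\eta(\ell)}.
\]
Let $\cG_0$ be the group of automorphisms
$z^\ell\mapsto\chi(\ell)z^{g\ell}$, where $g$ is an automorphism of $L$
preserving the form and $\chi:L\to\RR_{>0}$ is a homomorphism. Let $\cG$
be the group generated by $\cG_0$ and all the $\mu_\eta$. For $L=\ZZ^2$
with the standard form, $\cG$ contains the group generated by
$\operatorname{SL}_2(\ZZ)$ and the birational map of order five studied
by Usnich and Blanc, see \cite{B}.

We call a non-zero Laurent polynomial \emph{positive} if its
coefficients are non-negative real numbers.

\begin{theorem}\label{thmB}
Let $\sigma\in\cG$ and $\ell\in L$. The following hold:
\begin{enumerate}
\item There are pairwise non-associate positive irreducible elements
$p_i\in\CC[L]$, integers $c_i$ and a positive monomial $\xi$ with
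$\sigma(z^\ell)=\xi\prod_i p_i^{c_i}$. In particular, $\sigma(z^\ell)$ is
a quotient of two \emph{coprime} positive Laurent polynomials.
\item Every irreducible hypersurface of the torus contracted by $\sigma$
has a positive equation.
\end{enumerate}
\end{theorem}

It is obvious that $\sigma(z^\ell)$ is a quotient of positive Laurent
polynomials. The content of (1) is that positivity survives both
cancellation and factorization.

The closest earlier result is positivity of the Laurent phenomenon,
proved by Lee and Schiffler \cite{LS} for skew-symmetric cluster
algebras, and by Gross, Hacking, Keel and Kontsevich \cite{GHKK} in the
skew-symmetrizable case. By the separation formula of \cite{FZ}, this
expresses $\sigma(z^\ell)$ in terms of positive polynomials, namely
specializations of $F$-polynomials. For special parameters, however,
these specializations can factor, and positivity of a product says
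nothing about the coefficients of its factors. Definition
\ref{zeromutable} concerns the most special case, in which all
parameters equal $1$. We will show that each irreducible factor is the
ratio of two cluster variables of a particular kind, and then prove
positivity for such ratios.

To state the second result, let a \emph{seed} consist of a
skew-symmetrizable integer matrix $B=(b_{ij})_{1\le i,j\le r}$, positive
monomials $\xi_1,\dots,\xi_r$ in some Laurent polynomial ring, and a
\emph{cluster} $x_1,\dots,x_r$ of independent variables over that ring.
With $[b]_+=\max(b,0)$, mutation at $k$ changes $B$ by the usual matrix
mutation, fixes $x_j$ for $j\neq k$, and sets
\begin{equation}\label{exchange}
\begin{gathered}
x_kx_k'=\prod_i x_i^{[-b_{ik}]_+}+\xi_k\prod_i x_i^{[b_{ik}]_+},\\
\xi_k'=\xi_k^{-1},\qquad \xi_j'=\xi_j\xi_k^{[b_{kj}]_+}\quad(j\ne k).
\end{gathered}
\end{equation}
This is the convention for coefficients used in \cite{GHK}. Taking all
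$\xi_i=1$ gives the coefficient-free cluster algebra. Taking the $\xi_i$
to be independent variables gives principal coefficients, up to
rescaling cluster variables by monomials in the $\xi_i$.

We call two distinct indices $i,j$ \emph{twins} if $\xi_i=\xi_j$, rows
$i$ and $j$ of $B$ agree, and columns $i$ and $j$ of $B$ agree.

\begin{theorem}\label{thmC}
Suppose $1$ and $2$ are twins in the initial seed. Then in each cluster
obtained by mutations, at least one of $x_1/x_2$ and $x_2/x_1$ is a
Laurent polynomial with coefficients in
$\ZZ_{\ge0}[\xi_1^{\pm1},\dots,\xi_r^{\pm1}]$.
\end{theorem}

\begin{example}
Take the coefficient-free seed of type $D_4$ with arrows from $1,2,3$
to $4$, and mutate at $1,4,2$ in turn. The exchange relations are
\[
x_1x_1'=1+x_4,\qquad x_4x_4'=x_1'+x_2x_3,\qquad x_2x_2'=x_1'+x_4'.
\]
Neither $x_1$ nor $x_2$ is a monomial in the last cluster, but
$x_1/x_2=(x_2'+x_3)/(x_1'x_4')$.
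\end{example}

For a punctured surface, the plain and notched arcs at a self-folded
triangle are twins. In that case the ratio is a horocycle length and its
positivity is known, see \cite{FT}, \cite{MSW}. Related ratios appear in
the Weyl group actions of Goncharov and Shen \cite{GS}. Theorem
\ref{thmC} requires no such model.

\subsection{Outline of the proof}

\S\ref{twinsec} proves Theorem \ref{thmC}, using the positive scattering
diagrams of \cite{GHKK}. Interchanging the twins reflects the diagram
in a hyperplane $H$, and this symmetry forces the expansion of $x_1/x_2$
at a general point of $H$ to be a single monomial. Every exponent which
can occur in an expansion is transverse to $H$, and all point to the
same side. This lets us propagate positivity from $H$ into a half-space.

The remaining sections are elementary. By \cite{GHK}, a seed describes a
blowup of a toric variety, with one exceptional divisor for each index.
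When several centers coincide one obtains a chain of blowups, and a
component of the chain is the difference of the total transforms of two
successive exceptional divisors. This is where twins enter. In
\S\ref{valsec} we describe the chains by explicit valuations, so that no
varieties need be constructed. In \S\ref{stacksec} we lift an arbitrary
composition of mutations to a sequence of seed mutations respecting
their order. Theorems \ref{thmA} and \ref{thmB} are deduced in
\S\ref{finalsec}.

\section{Scattering diagrams and twins}\label{twinsec}

\subsection{Review of scattering diagrams}

Fix $B$, and positive integers $\delta_i$ such that $(\delta_ib_{ij})$ is
skew-symmetric. In this subsection the initial coefficients are
independent variables $X_1,\dots,X_r$. For $n\in\NN^r\setminus\{0\}$ put
\[
|n|=\sum_i n_i,\qquad y^n=X^nx^{Bn},\qquad
n^\perp=\Big\{m\in\RR^r\ \Big|\ \sum_i\delta_in_im_i=0\Big\}.
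\]
Note that $Bn\in n^\perp$. We write $e_i$ for the standard basis vectors
and $y_i=y^{e_i}$. \emph{Degree} always means total degree in the $X_i$.

A \emph{wall} is a rational polyhedral cone spanning some $n^\perp$,
with $n$ primitive, together with a power series $f$ in $y^n$ with
constant term $1$. A path crossing the wall transversally acts on
$\CC[x^{\pm1}][[X]]$ by
\begin{equation}\label{crossing}
x^m\mapsto x^mf^{\lambda(m)},\qquad X_i\mapsto X_i.
\end{equation}
Here $\lambda:\ZZ^r\to\ZZ$ is the primitive linear function which
vanishes on the wall and is negative on the velocity of the path. A
\emph{scattering diagram} is a set of walls, finitely many of which are
non-trivial up to any given degree. It is \emph{consistent} if the
composition of the maps \eqref{crossing} along a general path depends
only on the endpoints. Two diagrams are \emph{equivalent} if these
compositions agree.

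Given a consistent diagram, let $\fop_Q$ be the composition along a path
from the interior of the positive orthant to $Q$. Call $Q$
\emph{$d$-general} if it lies on no $n^\perp$ with $|n|\le d$. For such
$Q$, the automorphism $\fop_Q$ is defined up to degree $d$, and to this
degree it is locally constant in $Q$.

We need the following results. In the reference the diagram for
principal coefficients lies in $\RR^r\oplus\RR^r$. It is pulled back
from the first factor by \cite[Construction 2.11]{GHKK}, and we work in
that factor.

\begin{theorem}[\cite{GHKK}, Theorems 1.12, 1.13, 4.4 and 4.10]
\label{input}\leavevmode
\begin{enumerate}
\item There is a consistent scattering diagram $\foD$ containing the
walls $(e_i^\perp,1+y_i)$, such that no other wall in a hyperplane
$n^\perp$ contains $Bn$. It is unique up to equivalence.
\item $\foD$ can be chosen so that the functions on its walls have
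non-negative integer coefficients.
\item For each cluster obtained by mutations there are a non-empty open
cone $C\subset\RR^r$ and an invertible monomial substitution $\psi$
fixing the $X_j$, such that for general $Q\in C$ the expansion of each
initial variable $x_i$ in this cluster is $\psi(\fop_Q(x_i))$.
\item These expansions are Laurent polynomials with non-negative integer
coefficients.
\end{enumerate}
\end{theorem}

We fix $\foD$ as in (2).

\subsection{Positivity on a half-space}

Now suppose that the first two rows of $B$ agree, as do the first two
columns. We may take $\delta_1=\delta_2$. Put
\[
\rho(m)=m_1-m_2,\qquad H=\ker\rho\subset\RR^r.
\]
As $\rho$ has coefficients of both signs, $H$ is none of the hyperplanes
$n^\perp$.

The maps \eqref{crossing} fix the $X_i$, so they descend to the quotient
by the relation $X_1=X_2$. In this quotient $y_1=y_2$. Let
$U\cong\NN^{r-1}$ be the image of $\NN^r$ in $\ZZ^r/\ZZ(e_1-e_2)$. For
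$u\in U$ the expressions $|u|$, $Bu$ and $y^u$ are well-defined, and we
can write
\begin{equation}\label{expansion}
\fop_Q(x_1/x_2)\big|_{X_1=X_2}=\frac{x_1}{x_2}\sum_{u\in U}c_u(Q)\,y^u .
\end{equation}
The integer $c_u(Q)$ is defined whenever $Q$ is $|u|$-general, and
$c_0(Q)=1$. The exponent of $x$ in the term indexed by $u$ is
$m(u)=e_1-e_2+Bu$. Since the first two rows of $B$ agree,
\begin{equation}\label{transverse}
\rho(m(u))=2\qquad\text{for all }u\in U.
\end{equation}

\begin{lemma}\label{mirror}
If $Q\in H$ is $d$-general, then $c_u(Q)=0$ for $0<|u|\le d$.
\end{lemma}

\begin{proof}
Let $\kappa$ interchange the indices $1$ and $2$, acting on $\RR^r$, on
the $x_i$ and on the $X_i$. It preserves $B$ and the $\delta_i$. By the
uniqueness in Theorem \ref{input}, (1), $\kappa\foD$ is equivalent to
$\foD$. As $\kappa$ preserves the positive orthant and fixes $Q$, we get
$\kappa\fop_Q\kappa^{-1}=\fop_Q$ up to degree $d$. Writing
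$\fop_Q(x_1)=x_1G(y_1,y_2,y_3,\dots)$, it follows that
$\fop_Q(x_2)=x_2G(y_2,y_1,y_3,\dots)$ up to degree $d$. The two series
agree when $y_1=y_2$.
\end{proof}

To move away from $H$ we follow one coefficient along a ray parallel to
its exponent. This device underlies the theory of broken lines; compare
\cite{CPS}, the proof of \cite[Proposition 7.1]{GHKK}, and \cite{M}.
Here the rays end on $H$ instead of running to infinity.

\begin{proposition}\label{halfspace}
If $Q$ is $d$-general and $\rho(Q)<0$, then $c_u(Q)\ge0$ for all $u$
with $|u|\le d$.
\end{proposition}

\begin{proof}
Fix $d$, and discard the walls which are trivial up to degree $d$, so
that finitely many remain. We use induction on $|u|$, for all $Q$ at
once. The case $u=0$ is clear. Let $u\ne0$ and put $m=m(u)$. By
\eqref{transverse}, the ray $Q+\RR_{\ge0}m$ meets $H$ in a single point
$Q_0$.

We may move $Q$ slightly without changing $c_u(Q)$. So we can assume
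that $Q_0$ is $d$-general, and that the segment $[Q_0,Q]$ avoids the
boundaries of the walls and the intersections of walls spanning
different hyperplanes. Indeed, the points $Q$ to be excluded lie in
finitely many subspaces $V+\RR m$, with $V$ of codimension at least two.
Since $Q$ is $d$-general, the segment is transverse to each wall it
meets.

Travel along the segment from $Q_0$ to $Q$, with velocity $-m$. At the
start $c_u$ vanishes, by Lemma \ref{mirror}. It is enough to show that
it never decreases.

Consider a crossing of a hyperplane $n^\perp$, and let $Q_-,Q_+$ be
$d$-general points of the segment just before and just after it. Let $f$
be the product of the functions on the walls through the crossing point.
The linear function $\lambda$ of \eqref{crossing} is negative on $-m$,
so $\lambda(m)>0$. Let $\bar n\in U$ be the image of $n$. The crossing
multiplies the term of \eqref{expansion} indexed by $u'$ by
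$f^{\lambda(m(u'))}$. This can contribute to the term indexed by $u$ only
if $u'=u-j\bar n$ for some $j\ge0$. In that case
\[
\lambda(m(u'))=\lambda(m)-j\lambda(Bn)=\lambda(m).
\]
Writing $f^{\lambda(m)}=1+\sum_{j\ge1}a_jy^{jn}$, we obtain
\begin{equation}\label{recursion}
c_u(Q_+)=c_u(Q_-)+\sum_{j\ge1,\ u-j\bar n\in U}a_j\,c_{u-j\bar n}(Q_-).
\end{equation}
The $a_j$ are non-negative, by Theorem \ref{input}, (2), and because
$\lambda(m)>0$. We have $\rho(Q_-)<0$, so the $c_{u-j\bar n}(Q_-)$ are
non-negative by induction. Thus $c_u(Q_+)\ge c_u(Q_-)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Given a cluster, take $C$ and $\psi$ as in Theorem \ref{input}, (3), and
choose $Q\in C$ lying on no rational hyperplane. After interchanging $1$
and $2$ if necessary, $\rho(Q)<0$. For $i=1,2$ write
\[
\fop_Q(x_i)\big|_{X_1=X_2}=x_iF_i(y).
\]
By Theorem \ref{input}, (3) and (4), $F_i$ is a polynomial with
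non-negative integer coefficients, and by \eqref{crossing} its constant
term is $1$. By Proposition \ref{halfspace}, the power series
$R=F_1/F_2$ has non-negative integer coefficients. The identity
\[
F_1=R+(F_2-1)R
\]
shows that each coefficient of $R$ is at most the corresponding
coefficient of $F_1$. So $R$ is a polynomial.

The substitution $\psi$ fixes the $X_j$, so it also descends to the
quotient by $X_1=X_2$. In that quotient the expansions of $x_1$ and
$x_2$ in the given cluster therefore satisfy $x_1=x_2S$, where $S$ is a
Laurent polynomial in the cluster and the $X_j$ with non-negative
integer coefficients.

Finally substitute $X_j=\xi_j$, which is possible as $\xi_1=\xi_2$. The
expansions of all cluster variables remain non-zero, by positivity, and
still satisfy \eqref{exchange}. Hence they become the expansions for the
given coefficients, and the identity $x_1=x_2S$ proves the theorem.
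\end{proof}

\section{Mutations and valuations}\label{valsec}

We return to the lattice $L$. For a primitive positive monomial $\eta$,
let
\[
\tau_\eta(z^\ell)=z^\ell\eta^{\nu_\eta(\ell)}.
\]
On $L$ this is a transvection preserving the form, so
$\tau_\eta\in\cG_0$. The automorphisms $\tau_\eta$ and $\mu_\eta$ commute
and fix $\eta$. Since $\nu_{\eta^{-1}}=-\nu_\eta$, we have
\begin{equation}\label{relations}
\mu_\eta\mu_{\eta^{-1}}=\tau_\eta,\qquad\quad
\gamma\mu_\eta\gamma^{-1}=\mu_{\gamma(\eta)}\quad(\gamma\in\cG_0).
\end{equation}
For a primitive positive monomial $\xi$, the integers $\nu_\eta(\xi)$ and
$\nu_\xi(\eta)$ have opposite signs or both vanish. Put
\[
T_\eta(\xi)=\xi\eta^{[\nu_\eta(\xi)]_+}.
\]
This is $\tau_\eta(\xi)$ if $\nu_\eta(\xi)\ge0$, and $\xi$ otherwise. As
$\tau_\eta$ preserves $\nu_\eta$, the map $T_\eta$ permutes the primitive
positive monomials. It fixes $\eta^{\pm1}$.

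For primitive $\xi$ the binomial $1+\xi$ is prime in $\CC[L]$, and we
write $\ord_{1+\xi}$ for the associated valuation. Two such binomials
$1+\xi$ and $1+\eta$ are associate if and only if $\xi=\eta^{\pm1}$.

\begin{definition}
Let $\xi$ be a primitive positive monomial and $a\in\ZZ$. Write
$f\in\CC[L]$ as $\sum_jf_j$, where $f_j$ collects the terms on which
$\nu_\xi$ takes the value $j$. Set
\[
v_{\xi,a}(f)=\min_j\big(\ord_{1+\xi}(f_j)+aj\big).
\]
\end{definition}

Choosing a monomial $w$ with $\nu_\xi(w)=1$ identifies $\CC[L]$ with
$\CC[\ker\nu_\xi][w^{\pm1}]$. Then $v_{\xi,a}$ is the Gauss extension of
$\ord_{1+\xi}$ for which $w$ has value $a$, so it is a valuation of
$\CC(L)$. Note that
\[
v_{\xi,0}=\ord_{1+\xi},\qquad v_{\xi^{-1},a}=v_{\xi,-a},\qquad
v_{\xi,a}(1+\xi)=1,\qquad v_{\xi,a}(z^\ell)=a\nu_\xi(\ell).
\]

\begin{lemma}\label{vallemma}
Let $\xi,\eta$ be primitive positive monomials.
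\begin{enumerate}
\item $v_{\eta,a}\circ\mu_\eta=v_{\eta,a+1}$ for all $a\in\ZZ$.
\item If $\xi\ne\eta^{\pm1}$ and $a\ge1$, then
\[
v_{\xi,a}(1+\eta)=-a[-\nu_\xi(\eta)]_+,\qquad\quad
v_{T_\eta(\xi),a}\circ\mu_\eta=v_{\xi,a}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds because $\mu_\eta$ multiplies the terms on which $\nu_\eta=j$
by $(1+\eta)^j$.

For (2), write $v=v_{\xi,a}$. The first formula is clear when
$v(\eta)=a\nu_\xi(\eta)$ is non-zero. When it is zero, the formula holds
because $1+\xi$ does not divide $1+\eta$.

For the second, suppose first that $\nu_\xi(\eta)\ge0$. Then
$T_\eta(\xi)=\xi$ and $v(1+\eta)=0$. Let $v'=v\circ\mu_\eta^{\pm1}$, for
either sign. Then $v'$ agrees with $v$ on monomials, and
\[
v'(1+\xi)=v\Big(1+\xi+\xi\big((1+\eta)^{\pm\nu_\eta(\xi)}-1\big)\Big)\ge1.
\]
Indeed, either $\nu_\eta(\xi)=0$, or $v(\eta)\ge1$. Now each $f_j$ is the
product of $(1+\xi)^{\ord_{1+\xi}(f_j)}$ and a linear combination of
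monomials of value $aj$. Hence $v'(f)\ge v(f)$ for all $f\in\CC[L]$. As
$v'(1+\eta)=v(1+\eta)=0$, this inequality holds on the ring
$\CC[L][(1+\eta)^{-1}]$. But $\mu_\eta$ is an automorphism of this ring,
and we have the inequality for both signs. So $v\circ\mu_\eta=v$.

If $\nu_\xi(\eta)<0$, then $T_\eta(\xi)=\tau_\eta(\xi)$, and by the case
just treated $v$ is invariant under $\mu_{\eta^{-1}}$. Thus by
\eqref{relations},
\[
v_{\tau_\eta(\xi),a}\circ\mu_\eta
=v_{\tau_\eta(\xi),a}\circ\tau_\eta\circ\mu_{\eta^{-1}}^{-1}
=v\circ\mu_{\eta^{-1}}^{-1}=v.\qedhere
\]
\end{proof}

Let $p\in\CC[L]$ be a prime not associate to $1+\eta$. Its \emph{strict
transform} under $\mu_\eta$ is the unique function
$(1+\eta)^c\mu_\eta(p)$, $c\in\ZZ$, which has order zero along $1+\eta$.
Since $\mu_\eta$ is an automorphism of $\CC[L][(1+\eta)^{-1}]$, the
strict transform is again a prime of $\CC[L]$.

\begin{definition}\label{exceptional}
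A prime $p\in\CC[L]$ is \emph{exceptional} if there are primitive
positive monomials $\eta_0,\dots,\eta_s$ and primes
\[
p_0=1+\eta_0,\ \ p_1,\ \dots,\ p_s=p
\]
such that, for $1\le j\le s$, the prime $p_{j-1}$ is not associate to
$1+\eta_j$ and $p_j$ is its strict transform under $\mu_{\eta_j}$.
\end{definition}

\section{Exceptional primes as ratios of twins}\label{stacksec}

\subsection{Stacked seeds}

Primitive positive monomials $\xi_1,\dots,\xi_r$ in $\CC[L]$, not
necessarily distinct, determine a seed $\s$ with
\[
b_{ij}=\nu_{\xi_i}(\xi_j).
\]
This matrix is skew-symmetrizable: if $\xi_i=t_iz^{n_i}$ and
$\{\cdot,n_i\}=\delta_i\nu_{\xi_i}$, then $\delta_ib_{ij}=\{n_j,n_i\}$.
Any two indices with the same monomial are twins. Define an embedding
$\iota_\s:\CC(L)\to\CC(L)(x_1,\dots,x_r)$ by
\[
\iota_\s(z^\ell)=z^\ell\prod_ix_i^{\nu_{\xi_i}(\ell)}.
\]

\begin{lemma}\label{seedlemma}
Let $\s'$ be the mutation of $\s$ at $k$, and let $\eta=\xi_k$. Then $\s'$
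is the seed determined by $\xi'_k=\eta^{-1}$ and $\xi_i'=T_\eta(\xi_i)$
for $i\ne k$. For $m\in\ZZ^r$ and $f\in\CC(L)$ we have
$x^m\iota_\s(f)=(x')^{m'}\iota_{\s'}(f')$, where
\[
f'=(1+\eta)^{m_k}\mu_\eta(f),\qquad m_k'=-m_k,\qquad
m_i'=m_i+[-b_{ik}]_+m_k\quad(i\ne k).
\]
\end{lemma}

\begin{proof}
The formula for the $\xi_i'$ restates \eqref{exchange}. Since
$\nu_{\tau_\eta(\xi)}=\nu_\xi\circ\tau_\eta^{-1}$, we have
\[
\nu_{\xi'_k}=-\nu_\eta,\qquad
\nu_{\xi_i'}=\nu_{\xi_i}+[-b_{ik}]_+\nu_\eta\quad(i\ne k).
\]
So $\nu_{\xi_i'}(\xi_j')$ equals $-b_{ij}$ if $k\in\{i,j\}$, and
$b_{ij}+b_{ik}[b_{kj}]_++[-b_{ik}]_+b_{kj}$ otherwise. This is matrix
mutation.

The same formulas give $\iota_\s(\eta)=\iota_{\s'}(\eta)$, so the
exchange relation reads
\[
x_k=\iota_{\s'}(1+\eta)\,(x_k')^{-1}\prod_ix_i^{[-b_{ik}]_+}.
\]
Substituting this in $\iota_\s(z^\ell)$ gives
$\iota_\s=\iota_{\s'}\circ\mu_\eta$. Substituting it in $x^m$ completes
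the proof.
\end{proof}

If several indices carry the monomial $\eta$, mutation at any of them
induces $\mu_\eta$. The power of $1+\eta$ in $f'$ depends on the choice,
and we need the one which produces the strict transform.

\begin{construction}\label{stacks}
The \emph{stack} of $\xi$ is the set of indices $i$ with $\xi_i=\xi$. A
\emph{stacked seed} is a seed as above with a total order on each stack.
We write $a(i)\in\{1,2,\dots\}$ for the position of $i$ in its stack, and
say $i$ is \emph{on top} if $a(i)=1$.

We mutate a stacked seed only at an index $k$ which is on top. With
$\eta=\xi_k$, the index $k$ is removed from the stack of $\eta$ and put
on top of the stack of $\eta^{-1}$. The other indices in these two
stacks keep their relative order. For $\xi\ne\eta^{\pm1}$, the stack of
$\xi$ becomes the stack of $T_\eta(\xi)$, with the same order.

For $m\in\ZZ^r$, $f\in\CC(L)^\times$ and an index $i$, define
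\[
w_i(m,f)=v_{\xi_i,a(i)}(f)+\sum_{j:\ \xi_j=\xi_i,\ a(j)\le a(i)}m_j.
\]
\end{construction}

\begin{proposition}\label{swap}
Mutate a stacked seed at an index $k$ on top of the stack of $\eta$, and
let $(m',f')$ be obtained from $(m,f)$ as in Lemma \ref{seedlemma}. Write
$w_i=w_i(m,f)$, and let $w_i'=w_i(m',f')$ be computed in the new stacked
seed. Then
\[
\ord_{1+\eta}(f')=w_k,\qquad w_k'=\ord_{1+\eta}(f),\qquad
w_i'=w_i\quad(i\ne k).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{vallemma}, (1),
\begin{equation}\label{shift}
v_{\eta,a}(f')=m_k+v_{\eta,a+1}(f)\qquad\text{for all }a\in\ZZ.
\end{equation}
Taking $a=0$ gives the first formula. Taking $a=-1$ gives the second,
since $w_k'=v_{\eta,-1}(f')-m_k$.

Now let $i\ne k$ have position $a$ before the mutation, and let $\Sigma$
be the sum of the $m_j$ appearing in $w_i$. Note that $m_j'=m_j$ for all
$j\ne k$ in the stacks of $\eta^{\pm1}$, as $b_{jk}=0$ for these. There
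are three cases.

If $\xi_i=\eta$, the new position is $a-1$ and the new sum is
$\Sigma-m_k$. By \eqref{shift},
\[
w_i'=v_{\eta,a-1}(f')+\Sigma-m_k=v_{\eta,a}(f)+\Sigma=w_i.
\]

If $\xi_i=\eta^{-1}$, the new position is $a+1$ and the new sum is
$\Sigma+m_k'$. By \eqref{shift},
\[
w_i'=v_{\eta,-a-1}(f')+\Sigma-m_k=v_{\eta,-a}(f)+\Sigma=w_i.
\]

Otherwise the position is unchanged, and the new sum is
$\Sigma+a[-b_{ik}]_+m_k$. Since $f'=\mu_\eta\big((1+\eta)^{m_k}f\big)$,
Lemma \ref{vallemma}, (2), gives
\[
v_{\xi_i',a}(f')=v_{\xi_i,a}(f)-a[-b_{ik}]_+m_k.
\]
So again $w_i'=w_i$.
\end{proof}

\subsection{Lifting a sequence of mutations}

\begin{proposition}\label{ratio}
Let $p$ be an exceptional prime. There are a stacked seed in which
$\xi_1=\xi_2$, and a seed $\s$ obtained from it by mutations, with
cluster $\tilde x$, such that
\[
x_1/x_2=\tilde x^m\iota_\s(p)
\]
for some integer vector $m$.
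\end{proposition}

\begin{proof}
Take $\eta_j$ and $p_j$ as in Definition \ref{exceptional}.

\emph{Step I. The seed.} Use the indices $1,\dots,s+2$, with
\[
\xi_1=\xi_2=\eta_0,\qquad
\xi_{j+2}=(T_{\eta_{j-1}}\circ\cdots\circ T_{\eta_0})^{-1}(\eta_j)
\quad(1\le j\le s).
\]
Order each stack by increasing index, so that $a(1)=1$ and $a(2)=2$. For
$j=0,\dots,s$ in turn, we perform the $j$th mutation at the top of the
current stack of $\eta_j$.

We must check that this stack is non-empty. We claim that for
$1\le j\le s$, none of the indices $j+2,\dots,s+2$ is used before the
$j$th mutation. This holds for $j=1$, as the $0$th mutation is at $1$.
Suppose it holds for $j$. Then just before the $j$th mutation the index
$j+2$ carries the monomial $\eta_j$, so the stack is non-empty. The maps
$T_\eta$ are bijections, so a larger index in this stack has shared a
stack with $j+2$ from the beginning, and still lies below it. Thus no
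larger index is used in the $j$th mutation, and the claim follows.

\emph{Step II. The ratio.} We follow $x_1/x_2$ through these mutations
using Lemma \ref{seedlemma}. Initially $(m,f)=(e_1-e_2,1)$, so $w_1=1$
and $w_i=0$ for $i\ne1$. After the $0$th mutation $f=1+\eta_0=p_0$, and
all the $w_i$ vanish by Proposition \ref{swap}.

Suppose that just before the $j$th mutation $f=p_{j-1}$ and all the
$w_i$ vanish. Then $f'$ is $\mu_{\eta_j}(p_{j-1})$ times a power of
$1+\eta_j$, and by Proposition \ref{swap} it has order zero along
$1+\eta_j$. So $f'=p_j$. Moreover $\ord_{1+\eta_j}(p_{j-1})=0$, so all
the $w_i'$ vanish, by the same proposition. By induction we end with
$f=p_s=p$.
\end{proof}

\begin{theorem}\label{excpos}
Every exceptional prime is positive.
\end{theorem}

\begin{proof}
By Proposition \ref{ratio} and Theorem \ref{thmC}, either
$\tilde x^m\iota_\s(p)$ or its inverse is a positive element of
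$\CC[L][\tilde x^{\pm1}]$. Setting all $\tilde x_i=1$ defines a ring
homomorphism to $\CC[L]$. It preserves positivity and sends
$\tilde x^m\iota_\s(p)$ to $p$. As $p$ is not a unit, the second
alternative is impossible. So $p$ is positive.
\end{proof}

\section{Proof of the main results}\label{finalsec}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\cP\subset\CC(L)^\times$ be the group generated by the positive
monomials and the exceptional primes. Two associate positive Laurent
polynomials differ by a positive monomial. So by Theorem \ref{excpos},
each element of $\cP$ has a factorization as in (1). It is therefore
enough to show that $\cG$ preserves $\cP$.

By \eqref{relations}, $\cG$ is generated as a monoid by $\cG_0$ and the
$\mu_\eta$, and $\cG_0$ permutes the exceptional primes. The map
$\mu_\eta$ sends positive monomials into $\cP$. Let $p$ be exceptional.
If $p$ is associate to $1+\eta$, then it is a positive monomial times
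$1+\eta$, so $\mu_\eta(p)\in\cP$. Otherwise $\mu_\eta(p)$ is a power of
$1+\eta$ times the strict transform of $p$, which is exceptional. This
proves (1).

For (2), note that the birational map defined by $\sigma$ preserves the
invariant volume form of the torus, up to sign. Suppose all the
$\sigma(z^\ell)$ are units at the generic point of an irreducible
hypersurface. Then the map is defined there, with values in the torus,
and is \'etale there, so the hypersurface is not contracted. Hence the
equation of a contracted hypersurface occurs in the factorization of
some $\sigma(z^\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $L=\ZZ^2$ with the standard form. Let $\cP_1\subset\cP$ be generated
by the $z^\ell$ and by those exceptional primes for which all the
$\eta_j$ of Definition \ref{exceptional} have coefficient $1$.

These primes have integer coefficients, as exact division by $1+z^n$
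preserves integrality. Their coefficients at the vertices of their
Newton polygons equal $1$. To see this, let $\lambda:L\to\RR$ be an
injective linear function, and consider the multiplicative map sending a
non-zero rational function to its lowest term with respect to $\lambda$.
For $\eta=z^n$, the lowest term of $\mu_\eta(f)$ is that of $f$ if
$\lambda(n)>0$, and that of $\tau_\eta(f)$ if $\lambda(n)<0$. So the
property that the lowest coefficient is $1$ for all $\lambda$ passes to
strict transforms.

In particular, two of these primes which are associate differ by some
$z^\ell$. The argument of the previous proof now shows that $\cP_1$ is
preserved by $\tau_{z^n}^{\pm1}$ and $\mu_{z^n}^{\pm1}$ for all primitive
$n$.

In the notation of Definition \ref{zeromutable}, put $\eta=z^n$ and write
$\varphi=e\nu_\eta+c$ with $e,c\in\ZZ$. The mutation of $f$ is
\[
h^c\cdot\tau_\eta^{je}\mu_\eta^{ke}(f).
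\]
Thus every $0$-mutable polynomial lies in $\cP_1$. Write it as $z^\ell$
times a product of powers of pairwise non-associate primes of the above
kind. Since it is a Laurent polynomial, unique factorization shows that
the exponents are non-negative. The result follows from Theorem
\ref{excpos}.
\end{proof}

\begin{remark}
The proof shows that $\cP_1\cap\CC[L]$ is closed under passing to factors
whose vertex coefficients are $1$. So Theorem \ref{thmA} remains true if
this operation is added to Definition \ref{zeromutable}.
\end{remark}

\begin{remark}
Primitivity cannot be dropped from Theorem \ref{thmB}, since $1+z^{3n}$
has the factor $1-z^n+z^{2n}$. Our proof also uses that all the
mutations preserve one skew-symmetric form. This is automatic in rank
two. In higher rank one can compose maps
$z^\ell\mapsto z^\ell(1+z^n)^{\nu(\ell)}$ for arbitrary primitive $n$ and
linear $\nu$ with $\nu(n)=0$. We do not know whether the irreducible
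factors which then arise are positive.
\end{remark}

\end{document}
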